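\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A dual code approach to the words of quaternary code designs,
with a short proof for $(1/64)$th-fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quaternary codes (QC) yield nonregular two-level designs that often improve
on regular designs of the same size. Phoa (2012) stated a theorem giving the
number, lengths and aliasing indexes of all words of a $(1/64)$th-fraction QC
design. This paper gives a one-page, self-contained proof. Each
$J$-characteristic is written as a sum over dual codewords, and the hypothesis
of the theorem leaves at most two terms in that sum. The argument treats all
types of words at once and applies unchanged to $(1/4)^p$th-fractions for every
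$p$. It also corrects one constant in the published statement. The periodicity
of the resolution follows as a consequence.
\end{abstract}

\section{Introduction}

An experiment with many two-level factors can rarely afford every level
combination, so a fraction is run and some effects become aliased. In a regular
fraction the aliasing is read off from the defining relations. A nonregular
fraction also admits partial aliasing. This can raise the generalized
resolution [Deng and Tang (1999)], but it makes the aliasing harder to
describe. Xu, Phoa and Wong (2009) survey the subject.

Xu and Wong (2007) introduced nonregular designs built from quaternary codes,
called QC designs. The words of quarter-fraction QC designs were found by Phoa
and Xu (2009), by induction on the rows of the generator matrix. Zhang, Phoa,
Mukerjee and Xu (2011) handled $(1/8)$th- and $(1/16)$th-fractions by writing
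the Gray map with sines and cosines. They divide the sets of columns of a
$(1/16)$th-fraction into 16 types, and prove their theorem in detail for one
type, the others being similar. For $(1/64)$th-fractions, where there are 64
such types, the result is Theorem 3 of Phoa (2012). Its proof is omitted there,
with a pointer to the two earlier methods, and we know of no other written
proof.

The purpose of this paper is to prove that theorem with no induction, no
enumeration of types and no coefficient matrices. Two of the ingredients are
known. The first is the complex form of the Gray map, which is equivalent to
the trigonometric form of Zhang et al.\ (2011) and was used by Mukerjee and
Tang (2013) to study minimum aberration. The second is averaging a character
over a code, the standard step behind the MacWilliams identities. Those
identities link the dual code to the wordlength pattern and the strength of a
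QC design; see Hammons et al.\ (1994), Xu and Wong (2007) and Cameron, Kusuma
and Sol\'e (2015). However, they give only sums of squared aliasing indexes.
What we add is the observation that, under Phoa's hypothesis, a dual codeword
is determined up to sign by the Lee weights of its coordinates. Each individual
$J$-characteristic then reduces to a single cosine.

Section 2 fixes the notation. Section 3 states a theorem for
$(1/4)^p$th-fractions. Section 4 specializes it to Phoa's theorem, explains the
corrected constant and recovers his periodicity result. Section 5 is a summary,
and all proofs are in Section 6.

\section{Definitions and notation}

Let $V$ be an $n\times p$ matrix over $Z_4=\{0,1,2,3\}$ and let $G=(V,I_n)$.
The code $C$ consists of the $N=4^n$ row vectors $xG$ with $x\in Z_4^n$.
Applying the Gray map
\[
0\to(1,1),\qquad 1\to(1,-1),\qquad 2\to(-1,-1),\qquad 3\to(-1,1)
\]
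to every entry gives the $(1/4)^p$th-fraction QC design $D$, with $N$ runs and
$2(n+p)$ columns. The two columns that come from the $j$th coordinate of $C$
form the \emph{$j$th pair}.

For a set $s$ of columns, the $J$-characteristic $J(s)$ is the sum, over the
runs, of the product of the entries in these columns. The \emph{aliasing index}
of $s$ is $|J(s)|/N$. A nonempty set with positive aliasing index is a
\emph{word} of length $|s|$, and the word is \emph{complete} if its index is
$1$. If $r$ is the least length of a word and $\rho$ is the largest index among
words of length $r$, the \emph{generalized resolution} is $r+1-\rho$.

The Lee weight $L$ takes the values $0,1,2,1$ at $0,1,2,3$, so $L(a)=L(b)$ if
and only if $a=\pm b$ in $Z_4$. A vector is \emph{even} if all its entries are
even. The \emph{profile} of a vector $y\in Z_4^{n+p}$ is
$(L(y_1),\ldots,L(y_{n+p}))$. The \emph{profile} of a set $s$ of columns is
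$(\ell_1,\ldots,\ell_{n+p})$, where $\ell_j\in\{0,1,2\}$ is the number of
columns that $s$ takes from the $j$th pair.

The dual code $C^\perp=\{y:Gy^T=0\}$ consists of the $4^p$ vectors
\[
y(w)=(w,\,-wV^T),\qquad w\in Z_4^p .
\]
Let $f_v$ be the number of rows of $V$ equal to $v\in Z_4^p$, let $q_w$ be the
number of odd entries of $w$, and put
\begin{equation}\label{eq:ka}
k_w=\sum_{v}L(v\cdot w)f_v,\qquad a_w=\sum_{v:\ v\cdot w\text{ odd}}f_v .
\end{equation}
Thus $y(w)$ has $a_w+q_w$ odd entries, and its profile sums to
$k_w+\sum_jL(w_j)$. Both $a_w$ and $q_w$ depend only on $w$ modulo $2$.

\begin{remark}
The quantities in \eqref{eq:ka} are the $k$-equations and a-equations of Phoa
(2012). The entries of his $35\times64$ and $7\times64$ matrices for $p=3$ are
$L(v\cdot w)$ and $v\cdot w \bmod 2$. He generates them by recursive rules,
which \eqref{eq:ka} satisfies. Rule 1 holds because a zero entry of $w$ adds
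nothing to $v\cdot w$. Rule 2 holds because $b+3(z+b)=-z$ in $Z_4$. Rule 3
holds because $L(L(z)+L(2b))=L(z+2b)$. Rule 4 reads off $a_w$ as the part of
$k_w$ with coefficient $1$. These rules are not used below.
\end{remark}

\section{A theorem on the structure of quaternary-code designs}

We consider matrices $V$ that satisfy the following condition.
\begin{itemize}
\item[(P)] For any two distinct positions $r,t\in\{1,\ldots,p\}$, some row of
$V$ is odd in positions $r$ and $t$ and even in all other positions.
\end{itemize}

\begin{theorem}\label{th:general}
Let $D$ be a $(1/4)^p$th-fraction QC design satisfying \textup{(P)}. The words
of $D$ fall into disjoint classes, one for each set $\{w,-w\}$ with
$0\ne w\in Z_4^p$. The words in the class of $w$ have the same profile as
$y(w)$, and hence have length $k_w+\sum_jL(w_j)$. Moreover:
\begin{itemize}
\item[\textup{(i)}] if $w$ is even, the class consists of one complete word;
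\item[\textup{(ii)}] otherwise, it consists of $2/\rho_w^2$ words, each with
aliasing index
\[
\rho_w=2^{-\lfloor (a_w+q_w-1)/2\rfloor}.
\]
\end{itemize}
\end{theorem}

One may represent each class by an even $w$ or by a $w$ whose first odd entry
is $1$. This is the list of $(2^p-1)+(4^p-2^p)/2$ vectors in Theorem 2 of Phoa
(2012).

\begin{example}
For $p=1$, condition (P) is empty, and Theorem~\ref{th:general} is Theorem 1 of
Phoa and Xu (2009). For $p=2$, it asks for a row with two odd entries, and we
obtain Theorem 2 of Zhang et al.\ (2011) in their case $\lambda_5+\lambda_6>0$.
Their theorem also covers the case in which there is no such row, which ours
does not.
\end{example}

\section{Application to $(1/64)$th-fraction QC designs}

For $p=3$, condition (P) is exactly the hypothesis of Theorem 3 of Phoa (2012).
That theorem reads as follows, with the correction explained in
Remark~\ref{rem:delta}.

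\begin{theorem}\label{th:64}
Let $D$ be a $2^{(2n+6)-6}$ QC design for which the three sums
\[
\sum_{i,j\text{ odd},\ k\text{ even}}f_{ijk},\qquad
\sum_{i,k\text{ odd},\ j\text{ even}}f_{ijk},\qquad
\sum_{j,k\text{ odd},\ i\text{ even}}f_{ijk}
\]
are positive. For each row of the table below, $D$ has $8/\rho_u^2$ words with
aliasing index $\rho_u=2^{-\lfloor(a_u+\delta)/2\rfloor}$, and a quarter of
them have each of the four listed lengths.
\[
\begin{array}{ccc|llll}
 & u & \delta & \multicolumn{4}{c}{\text{lengths}}\\ \hline
\textup{(a)} & 100 & 0 & k_{100}+1 & k_{120}+3 & k_{102}+3 & k_{122}+5\\
\textup{(b)} & 010 & 0 & k_{010}+1 & k_{210}+3 & k_{012}+3 & k_{212}+5\\
\textup{(c)} & 001 & 0 & k_{001}+1 & k_{201}+3 & k_{021}+3 & k_{221}+5\\
\textup{(d)} & 110 & 1 & k_{110}+2 & k_{130}+2 & k_{112}+4 & k_{132}+4\\
\textup{(e)} & 101 & 1 & k_{101}+2 & k_{103}+2 & k_{121}+4 & k_{123}+4\\
\textup{(f)} & 011 & 1 & k_{011}+2 & k_{013}+2 & k_{211}+4 & k_{213}+4\\
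\textup{(g)} & 111 & 2 & k_{111}+3 & k_{113}+3 & k_{131}+3 & k_{133}+3
\end{array}
\]
\textup{(h)} In addition, $D$ has seven complete words, with lengths
\[
k_{200}+2,\quad k_{020}+2,\quad k_{002}+2,\quad k_{220}+4,\quad
k_{202}+4,\quad k_{022}+4,\quad k_{222}+6 .
\]
There are no other words.
\end{theorem}

\begin{example}\label{ex:256}
Take the $256\times14$ design of Example 4 of Phoa (2012), for which $V$ has
rows $112$, $121$, $133$ and $213$. Condition (P) holds. Modulo $2$, the
columns of $(I_3,V^T)$ are the seven nonzero binary triples, so $y(w)$ has
exactly four odd entries whenever $w$ is not even. Each of the 28 corresponding
classes therefore has eight words with index $1/2$, which gives 224 partial
words besides the seven complete ones. For instance,
$y(111)=(1,1,1,0,0,1,2)$. The words in its class have length six, and take both
columns of pair 7 and one column from each of pairs 1, 2, 3 and 6.
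\end{example}

\begin{remark}\label{rem:delta}
The published statement has $\delta=0$ in case (g). With that value it is
false, since $\rho_{111}$ comes out twice too large. In Example~\ref{ex:256} we
have $a_{111}=1$, so $\delta=0$ would give $\rho_{111}=1$ and fifteen complete
words. Phoa himself reports $\rho_{111}=1/2$ and seven complete words for this
design, in agreement with $\delta=2$. The rest of the statement is unchanged.
\end{remark}

The periodicity of the resolution, which is Theorem 4 of Phoa (2012), also
follows directly.

\begin{theorem}\label{th:period}
Let $D_0$ satisfy the hypothesis of Theorem~\ref{th:64}. Let $D_t$, $t\ge0$, be
obtained by appending to $V$ exactly $t$ copies of each of the $63$ nonzero
vectors of $Z_4^3$. Let $r_t$ be the least length of a word of $D_t$, and
$\rho_t$ the largest index at that length, so that the generalized resolution
is $r_t+1-\rho_t$. Then $r_t=r_0+64t$. Also, $\rho_t=2^{-16t}\rho_0$ if
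$\rho_0<1$, and $\rho_t=1$ if $\rho_0=1$.
\end{theorem}

\section{Summary}

In a regular design, the words are the nonzero dual codewords. Under condition
(P), a QC design behaves in nearly the same way. Each nonzero dual codeword,
taken up to sign, accounts for one class of words. Its Lee weight is their
length, and its number of odd entries fixes how many there are and how strongly
they are aliased. The eight cases for $(1/64)$th-fractions are simply the eight
parity patterns of $w$. Formula \eqref{eq:J} below holds for every $V$.
Condition (P) serves only to limit its number of terms, by an argument akin to
the defining property of intersecting codes [Cohen and Lempel (1985)].

\section{Proofs}

\subsection{Proof of Theorem \ref{th:general}}

\emph{Step 1: $J(s)$ is a sum over dual codewords.}
Write $i=\sqrt{-1}$ and $\zeta=e^{\pi i/4}$. The Gray map sends $c\in Z_4$ to
$(g_{-1}(c),g_{1}(c))$, where
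\[
g_\varepsilon(c)=2^{-1/2}\bigl(\zeta^{\varepsilon}i^{c}
+\zeta^{-\varepsilon}i^{-c}\bigr),
\qquad\text{and}\qquad g_{-1}(c)\,g_1(c)=i^{2c},
\]
as one checks at $c=0,1,2,3$. Let $s$ be a set of columns with profile $\ell$,
and put $O=\{j:\ell_j=1\}$ and $m=|O|$. For $j\in O$, let $\varepsilon_j=-1$ or
$1$ according as $s$ takes the first or the second column of the $j$th pair. In
the run given by $c=xG$, the product of the columns of $s$ is
\[
\prod_{j:\,\ell_j=2}i^{2c_j}\prod_{j\in O}g_{\varepsilon_j}(c_j)
=2^{-m/2}\sum_{y\text{ of profile }\ell}\zeta^{\sigma(y)}\,i^{\,c\cdot y},
\qquad \sigma(y)=\sum_{j\in O}\varepsilon_jy_j .
\]
Here $y$ ranges over $Z_4^{n+p}$, and in $\sigma(y)$ its odd entries are read
as the integers $\pm1$. The average of $i^{\,c\cdot y}=i^{\,xGy^T}$ over
$x\in Z_4^n$ is $1$ if $Gy^T=0$ and is $0$ otherwise. Hence
\begin{equation}\label{eq:J}
\frac{J(s)}{N}=2^{-m/2}\sum_{y\in C^\perp\text{ of profile }\ell}
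\zeta^{\sigma(y)} .
\end{equation}

\emph{Step 2: dual codewords with the same profile are equal up to sign.}
Suppose that $y(w)$ and $y(w')$ have the same profile, so that they agree up to
sign in each coordinate, and that $w'\ne\pm w$. Then there are positions $r$
and $t$ with $w'_r=w_r$ odd and $w'_t=-w_t$ odd. The vectors $w+w'$ and $w-w'$
are even, and their entries in positions $(r,t)$ are $(2,0)$ and $(0,2)$,
respectively. For the row $v$ of $V$ given by (P), it follows that
\[
v\cdot(w+w')=v\cdot(w-w')=2 .
\]
So $v\cdot w'\neq\pm\,v\cdot w$. This is a contradiction, because $-v\cdot w$
and $-v\cdot w'$ are corresponding coordinates of $y(w)$ and $y(w')$.

\medskip
\emph{Step 3: evaluation.}
By \eqref{eq:J}, every word has the profile of some $y=y(w)$ with $w\ne0$. By
Step 2, the profile determines $\{w,-w\}$, and the sum in \eqref{eq:J} runs
over $\{y,-y\}$. There are $2^m$ sets $s$ with this profile, one for each
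choice of the signs $\varepsilon_j$, where $m=a_w+q_w$.

If $w$ is even, then $m=0$ and $y=-y$. There is one set, and $J(s)/N=1$. This
proves (i). Otherwise $m\ge1$ and $y\ne-y$, so
\[
J(s)/N=2^{1-m/2}\cos(\pi\sigma/4),
\]
where $\sigma=\sigma(y)$ is a sum of $m$ signs. If $m$ is odd, then $\sigma$ is
odd, and all $2^m$ sets have index $2^{-(m-1)/2}$. If $m$ is even, then
$|\cos(\pi\sigma/4)|$ is $0$ or $1$. Reversing one fixed $\varepsilon_j$
changes $\sigma$ by $\pm2$ and so exchanges these two values. Thus exactly
$2^{m-1}$ of the sets are words, each with index $2^{-(m-2)/2}$. In both cases
the index is $\rho_w=2^{-\lfloor(m-1)/2\rfloor}$ and the number of words is
$2/\rho_w^2$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{th:64}}

Apply Theorem~\ref{th:general} with $p=3$. The seven nonzero even vectors $w$
give (h). For a nonzero binary triple $u$, the eight vectors
$w\equiv u\pmod 2$ form four sets $\{w,-w\}$, represented by the four
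subscripts in the row of $u$. Each contributes $2/\rho_w^2$ words of length
$k_w+\sum_jL(w_j)$. Finally, $\rho_w=\rho_u$ for all four, because $a_w=a_u$
and $q_w-1=\delta$. \qed

\subsection{Proof of Theorem \ref{th:period}}

Appending rows preserves (P). For $w\ne0$, the homomorphism $v\mapsto v\cdot w$
on $Z_4^3$ takes each value in its image equally often. The image is $\{0,2\}$
if $w$ is even and $Z_4$ otherwise. In either case the mean Lee weight is $1$,
so passing from $D_0$ to $D_t$ adds $64t$ to every $k_w$. Hence $r_t=r_0+64t$,
and the same classes contain the shortest words of both designs. If $w$ is not
even, then $a_w$ grows by $32t$, so $\rho_w$ is multiplied by $2^{-16t}$.

For such $w$ we also have $\rho_w<1$ in $D_0$. Indeed, if $q_w\le2$, then (P)
gives two rows $v$ with $v\cdot w$ odd, so $a_w+q_w\ge3$ in all cases.
Therefore $\rho_0=1$ exactly when some even $w$ gives a shortest word, and then
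$\rho_t=1$ too. Otherwise all the shortest words come from vectors $w$ that are
not even, and $\rho_t=2^{-16t}\rho_0$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Cameron, P. J., Kusuma, J. and Sol\'e, P. (2015). $Z_4$-codes and their
Gray map images as orthogonal arrays. arXiv:1510.01509.
\item Cohen, G. and Lempel, A. (1985). Linear intersecting codes.
\emph{Discrete Math.} \textbf{56} 35--43.
\item Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum
aberration criteria for Plackett--Burman and other nonregular factorial
designs. \emph{Statist. Sinica} \textbf{9} 1071--1082.
\item Hammons, A. R., Jr., Kumar, P. V., Calderbank, A. R., Sloane, N. J. A.
and Sol\'e, P. (1994). The $Z_4$-linearity of Kerdock, Preparata, Goethals, and
related codes. \emph{IEEE Trans. Inform. Theory} \textbf{40} 301--319.
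\item Mukerjee, R. and Tang, B. (2013). A complementary set theory for
quaternary code designs. \emph{Ann. Statist.} \textbf{41} 2768--2785.
\item Phoa, F. K. H. (2012). A code arithmetic approach for quaternary code
designs and its application to $(1/64)$th-fractions. \emph{Ann. Statist.}
\textbf{40} 3161--3175.
\item Phoa, F. K. H. and Xu, H. (2009). Quarter-fraction factorial designs
constructed via quaternary codes. \emph{Ann. Statist.} \textbf{37} 2561--2581.
\item Xu, H., Phoa, F. K. H. and Wong, W. K. (2009). Recent developments in
nonregular fractional factorial designs. \emph{Stat. Surv.} \textbf{3} 18--46.
\item Xu, H. and Wong, A. (2007). Two-level nonregular designs from quaternary
linear codes. \emph{Statist. Sinica} \textbf{17} 1191--1213.
\item Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011). A
trigonometric approach to quaternary code designs with application to
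one-eighth and one-sixteenth fractions. \emph{Ann. Statist.} \textbf{39}
931--955.
\end{list}

\end{document}
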